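\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\usepackage[skip=7pt plus2pt]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\inv}{inv}
\newcommand\F{\mathbb{F}}
\newcommand\zero{\mathbf{0}}
\newcommand\one{\mathbf{1}}

\title{A short proof of a lower bound for inverting a dijoin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To invert a set of vertices in an oriented graph $D$ is to reverse all the edges inside that set, and $\inv(D)$ is the least number of inversions that make $D$ acyclic. The dijoin $D_1\rightarrow D_2$ consists of disjoint copies of $D_1$ and $D_2$, with an edge from each vertex of the first to each vertex of the second. Behague, Johnston, Morrison and Ogden proved that $\inv(D_1\rightarrow D_2)>\inv(D_1)$ whenever $\inv(D_1)=\inv(D_2)\ge 1$. We give a short, self-contained proof of their theorem. It consists of two explicit substitutions, and uses no matrix rank, no factorisation theorem and no reduction to tournaments.
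\end{abstract}

\section{Introduction}

Let $D$ be an oriented graph. We \emph{invert} a set $X\subseteq V(D)$ by reversing every edge whose two ends lie in $X$. A sequence of sets is a \emph{decycling family} of $D$ if inverting them one after another leaves no directed cycle, and the \emph{inversion number} $\inv(D)$ is the length of a shortest such sequence. The study of this parameter goes back to the thesis of Belkhechine~\cite{belkhechine} and his work with Bouaziz, Boudabbous and Pouzet~\cite{bbbp}.

The \emph{dijoin} $D_1\rightarrow D_2$ is the disjoint union of the oriented graphs $D_1$ and $D_2$, together with an edge from every vertex of $D_1$ to every vertex of $D_2$. Restricting and concatenating decycling families shows that
\begin{equation}\label{eq:trivial}
\max\{\inv(D_1),\inv(D_2)\}\le \inv(D_1\rightarrow D_2)\le \inv(D_1)+\inv(D_2).
\end{equation}
Bang-Jensen, Costa Ferreira da Silva and Havet~\cite{bangjensen} conjectured that the upper bound is always attained. Counterexamples were found independently in~\cite{alon} and~\cite{aubian}, and the second of these papers raised a question about the lower bound.

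\begin{question}[\cite{aubian}]
Can an oriented graph $D$ with a directed cycle satisfy $\inv(D\rightarrow D)=\inv(D)$?
\end{question}

Behague, Johnston, Morrison and Ogden~\cite{bjmo} showed that it cannot, by proving the following theorem. The purpose of this note is to give a simpler proof.

\begin{restatable}{theorem}{main}\label{thm:main}
If oriented graphs $D_1$ and $D_2$ satisfy $\inv(D_1)=\inv(D_2)\ge 1$, then $\inv({D_1\rightarrow D_2})>\inv(D_1)$.
\end{restatable}

We know of two earlier routes to this result. Both extend the oriented graphs to tournaments and replace the inversion number by the minimum rank of a family of matrices over $\F_2$. To return from ranks to inversions, both rely on results of Buchanan, Purcell and Rombach~\cite{bpr}, which rest on the factorisation of symmetric matrices. The proof in~\cite{bjmo} analyses a minimal counterexample using staircase matrices, twin vertices, sources and sinks. A quicker route is given by the later work of Behague and Gaudart-Wifling~\cite[Corollary~3.3]{bgw}, who find a non-singular $2\times2$ principal submatrix and eliminate its rows and columns. This covers $\inv(D_1)\ge2$, and the remaining case is in~\cite{bangjensen}.

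Our proof works with the decycling family itself, recorded as one vector for each vertex. Take an edge of $D_1$ that the family reverses, and let $a$ be the vector at one of its ends. One substitution makes every vector on $D_2$ orthogonal to $a$. Unless $a$ is the all-ones vector, a second substitution then removes a set from the family for $D_2$.

Each substitution has a precedent. Adding a fixed vector to a block of the acyclic order is an idea of Wang, Yang and Lu~\cite[Lemma~2.4]{wyl}, and we check acyclicity with the three blocks used in~\cite[Lemma~3.2]{bgw}. The second substitution is a variant of the reduction step in Lempel's factorisation algorithm~\cite{lempel}. The simplification comes from noticing that a single orthogonality relation is enough, and that any reversed edge supplies one. A short identity then replaces the whole passage through minimum rank, and no outside result is needed.

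Section~\ref{sec:prelim} sets up the notation and Section~\ref{sec:remove} contains the identity. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:open} records two open problems.

\section{Preliminaries}\label{sec:prelim}

All oriented graphs are finite, and $uv$ denotes an edge directed from $u$ to $v$. An oriented graph is acyclic exactly when it has an \emph{acyclic order}, that is, a linear order $\prec$ on its vertices with $u\prec v$ for every edge $uv$.

For $a,b\in\F_2^k$, we write $a(i)$ for the $i$th entry of $a$ and $a\cdot b=\sum_i a(i)b(i)\in\F_2$. The all-zeros and all-ones vectors are $\zero$ and $\one$. A \emph{$k$-labelling} $x$ of $D$ assigns a vector $x_v\in\F_2^k$ to each vertex $v$. We say that $x$ \emph{reverses} an edge $uv$ if $x_u\cdot x_v=1$, and write $D^x$ for the result of reversing all such edges of $D$. The labelling is \emph{decycling} if $D^x$ is acyclic, and it is \emph{orthogonal to $a$} if $a\cdot x_v=0$ for every vertex $v$.

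Labellings are the standard encoding of families of sets (see, for example,~\cite{aubian,wyl}). The labelling $x$ corresponds to the sets $X_i=\{v: x_v(i)=1\}$ for $1\le i\le k$. Since $x_u\cdot x_v$ is the parity of the number of these sets containing both $u$ and $v$, inverting them all produces $D^x$. A family can be padded with empty sets, so we have the following.

\begin{observation}\label{obs:labelling}
An oriented graph $D$ has a decycling $k$-labelling if and only if $\inv(D)\le k$.
\end{observation}

\section{Removing a set from a decycling family}\label{sec:remove}

A decycling labelling that is orthogonal to a non-constant vector can be shortened.

\begin{lemma}\label{lem:remove}
If $D$ has a decycling $k$-labelling $y$ that is orthogonal to some $a\in\F_2^k\setminus\{\zero,\one\}$, then $\inv(D)\le k-1$.
\end{lemma}

\begin{proof}
Both $0$ and $1$ occur as entries of $a$, so there is an index $j$ with $a(j)=1+a\cdot a$. For each vertex $v$, put
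\[
z_v=y_v+y_v(j)\,a,
\]
so that $z_v(j)=(a\cdot a)\,y_v(j)$. As $y$ is orthogonal to $a$, any two vertices $v$ and $w$ satisfy
\[
z_v\cdot z_w \;=\; y_v\cdot y_w+(a\cdot a)\,y_v(j)\,y_w(j)\;=\; y_v\cdot y_w+z_v(j)\,z_w(j).
\]
Deleting the $j$th entry of every $z_v$ therefore gives a $(k-1)$-labelling that reverses the same edges as $y$, and Observation~\ref{obs:labelling} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Recall the statement to be proved.

\main*

The argument gives a little more at no extra cost. The stronger statement below is also known, in that it follows by combining results of~\cite{bangjensen},~\cite{bgw} and~\cite{wyl}.

\begin{proposition}\label{prop:equality}
Suppose that $D_1$ is not acyclic and that $\inv(D_1\rightarrow D_2)=\inv(D_2)=k$. Then $\inv(D_1)=1$, and $k$ is odd and at least $3$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
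If the conclusion fails, then $\inv(D_1\rightarrow D_2)=\inv(D_2)$ by~\eqref{eq:trivial}. Proposition~\ref{prop:equality} gives $\inv(D_1)=1$ and $\inv(D_2)\ge3$, although these numbers are equal.
\end{proof}

To prove the proposition we need a labelling to which Lemma~\ref{lem:remove} can be applied. It comes from the edges between $D_1$ and $D_2$.

\begin{lemma}\label{lem:orthogonal}
Let $x$ be a decycling $k$-labelling of $D_1\rightarrow D_2$, and let $s,t\in V(D_1)$ satisfy $x_s\cdot x_t=1$. Then $D_2$ has a decycling $k$-labelling orthogonal to $x_s$.
\end{lemma}

\begin{proof}
For $v\in V(D_2)$, write $\alpha_v=x_s\cdot x_v$ and $\beta_v=x_t\cdot x_v$, and put
\[
y_v=x_v+\alpha_v x_t.
\]
Then $x_s\cdot y_v=\alpha_v+\alpha_v=0$, so it remains to show that $D_2^y$ is acyclic. We have
\[
y_v\cdot y_w=x_v\cdot x_w+\varepsilon(v,w),\qquad\text{where}\quad
\varepsilon(v,w)=\alpha_v\beta_w+\beta_v\alpha_w+\alpha_v\alpha_w\,(x_t\cdot x_t).
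\]
Thus $D_2^y$ arises from $D_2^x$ by reversing the edges $vw$ with $\varepsilon(v,w)=1$.

Fix an acyclic order $\prec$ of $(D_1\rightarrow D_2)^x$. Split $V(D_2)$ into three possibly empty blocks: the set $P$ of vertices before both $s$ and $t$, the set $Q$ of those between them, and the set $R$ of those after both. Since $sv$ is an edge of the dijoin, $\alpha_v=1$ if and only if $v\prec s$. In the same way, $\beta_v=1$ if and only if $v\prec t$. Hence $\varepsilon(v,w)$ depends only on the blocks containing $v$ and $w$, and it is zero if either block is $R$.

In passing from $D_2^x$ to $D_2^y$, we therefore reverse all or none of the edges inside each block, so each block stays acyclic. We also reverse all or none of the edges between $P$ and $Q$, and no edge meeting $R$. The edges of $D_2^y$ between blocks thus all follow the order $Q,P,R$ or all follow the order $P,Q,R$. So $D_2^y$ is acyclic.
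\end{proof}

The proposition follows by putting the two lemmas together.

\begin{proof}[Proof of Proposition~\ref{prop:equality}]
Take a decycling $k$-labelling $x$ of $D_1\rightarrow D_2$. It reverses at least one edge of $D_1$, because $D_1$ has a directed cycle. Let $s$ be either end of any such edge. Then $x_s\neq\zero$, and Lemma~\ref{lem:orthogonal} gives a decycling $k$-labelling $y$ of $D_2$ orthogonal to $x_s$. Since $\inv(D_2)=k$, Lemma~\ref{lem:remove} forces $x_s=\one$.

So every reversed edge of $D_1$ lies inside $W=\{u\in V(D_1):x_u=\one\}$. As there is such an edge, $\one\cdot\one=1$. This means that $k$ is odd and that every edge inside $W$ is reversed. Inverting the single set $W$ therefore turns $D_1$ into the acyclic graph $D_1^x$, and so $\inv(D_1)=1$.

Finally, if $k=1$, then $y$ is identically zero, being orthogonal to $\one$. But then $D_2=D_2^y$ is acyclic, contrary to $\inv(D_2)=1$. Hence $k\ge3$.
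\end{proof}

\section{Open problems}\label{sec:open}

Let $g(k)$ be the least value of $\inv(D_1\rightarrow D_2)$ over all oriented graphs with $\inv(D_1),\inv(D_2)\ge k$. Theorem~\ref{thm:main} and~\eqref{eq:trivial} give $g(k)\ge k+1$ for every $k\ge1$. This is correct to first order: recent constructions of Behague and Cromwell~\cite{bc} and of Williams~\cite{williams} show that $g(k)\le k+O(\sqrt{k\log k})$.

\begin{question}
What is the order of magnitude of $g(k)-k$?
\end{question}

Reversing every edge of an oriented graph does not change its inversion number, so Proposition~\ref{prop:equality} also holds with $D_2\rightarrow D_1$ in place of $D_1\rightarrow D_2$. Wang, Yang and Lu proposed that the direction of a dijoin never matters.

\begin{conjecture}[{\cite[Conjecture~1.11]{wyl}}]
Any two oriented graphs $D_1$ and $D_2$ satisfy $\inv(D_1\rightarrow D_2)=\inv(D_2\rightarrow D_1)$.
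\end{conjecture}

Behague and Cromwell~\cite{bc} note that the two sides differ by at most $2$, but suspect that the conjecture fails for large tournaments.

\begin{thebibliography}{99}

\bibitem{alon}
Noga Alon, Emil Powierski, Michael Savery, Alex Scott, and Elizabeth Wilmer.
\newblock Invertibility of digraphs and tournaments.
\newblock {\em SIAM J. Discrete Math.}, 38(1):327--347, 2024.

\bibitem{aubian}
Guillaume Aubian, Fr\'ed\'eric Havet, Florian H\"orsch, Felix Klingelhoefer, Nicolas Nisse, Cl\'ement Rambaud, and Quentin Vermande.
\newblock Problems, proofs, and disproofs on the inversion number.
\newblock {\em Electron. J. Combin.}, 32(1):Paper No.~1.42, 2025.

\bibitem{bangjensen}
J{\o}rgen Bang-Jensen, Jonas Costa Ferreira da Silva, and Fr\'ed\'eric Havet.
\newblock On the inversion number of oriented graphs.
\newblock {\em Discrete Math. Theor. Comput. Sci.}, 23(2):Paper No.~8, 2022.

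\bibitem{bc}
Natalie Behague and Jack Cromwell.
\newblock On the failure of additivity of inversion numbers for dijoins, 2026.
\newblock arXiv:2610.13798.

\bibitem{bgw}
Natalie Behague and Patrick Gaudart-Wifling.
\newblock A case of the dijoin conjecture on inverting oriented graphs, 2025.
\newblock arXiv:2509.10232.

\bibitem{bjmo}
Natalie Behague, Tom Johnston, Natasha Morrison, and Shannon Ogden.
\newblock A note on inverting the dijoin of oriented graphs.
\newblock {\em Electron. J. Combin.}, 32(1):Paper No.~1.44, 2025.
\newblock arXiv:2404.10663.

\bibitem{belkhechine}
Houmem Belkhechine.
\newblock {\em Ind\'ecomposabilit\'e des graphes et des tournois}.
\newblock PhD thesis, Universit\'e Claude Bernard Lyon~I and Universit\'e de Sfax, 2009.

\bibitem{bbbp}
Houmem Belkhechine, Moncef Bouaziz, Imed Boudabbous, and Maurice Pouzet.
\newblock Inversion dans les tournois.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 348(13--14):703--707, 2010.

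\bibitem{bpr}
Calum Buchanan, Christopher Purcell, and Puck Rombach.
\newblock Subgraph complementation and minimum rank.
\newblock {\em Electron. J. Combin.}, 29(1):Paper No.~1.38, 2022.

\bibitem{lempel}
Abraham Lempel.
\newblock Matrix factorization over $GF(2)$ and trace-orthogonal bases of $GF(2^n)$.
\newblock {\em SIAM J. Comput.}, 4(2):175--186, 1975.

\bibitem{wyl}
Haozhe Wang, Yuxuan Yang, and Mei Lu.
\newblock The inversion number of dijoins and blow-up digraphs, 2024.
\newblock arXiv:2404.14937.

\bibitem{williams}
Kada Williams.
\newblock Inverting dependently random tournaments, 2026.
\newblock arXiv:2610.30185.

\end{thebibliography}

\end{document}
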